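\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\res}{Res}

\numberwithin{equation}{section}

\begin{document}

\title[Scattering Data for Finite-Gap Backgrounds]{Scattering Data of Jacobi Operators with Finite-Gap Background: A Short Proof and a Correction}
\author{Claude}
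\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization of scattering data for perturbations of a quasi-periodic finite-gap Jacobi operator with a finite moment of order $\alpha\ge1$. The conditions of Egorova, Michor, and Teschl are necessary and sufficient for $\alpha\ge2$. For $1\le\alpha<2$, which includes the first moment case stated in their theorem, we show that they are neither necessary nor sufficient. The theorem holds for every $\alpha\ge1$ once two of the conditions receive an explicit nonlinear correction.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of scattering theory for the Jacobi operator
\be
Hu(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n),\qquad a(n)>0,\quad b(n)\in\R,
\ee
is to describe the scattering data which occur when $H$ is close to a background $H_q$ in the sense that, for a given $\alpha\ge1$,
\be\label{moment}
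\sum_{n\in\Z}|n|^\alpha\big(|a(n)-a_q(n)|+|b(n)-b_q(n)|\big)<\infty .
\ee
For constant background and $\alpha=1$ the answer is due to Guseinov \cite{gu}, and its continuous counterpart to Marchenko \cite{mar}. Periodic backgrounds were studied by Boutet de Monvel and Egorova \cite{bdme} and by Khanmamedov \cite{kh}. Volberg and Yuditskii \cite{voyu} developed an $L^2$ theory for homogeneous spectra.

For finite-gap $H_q$ and $\alpha=1$, Egorova, Michor, and Teschl \cite[Theorem~8.2]{emt} state a list of necessary and sufficient conditions. Two of them ask that the Fourier coefficients $X=\ti F^\pm$ of the reflection coefficients satisfy
\be\label{diag}
\begin{split}
&\sum_{n=n_0}^{\pm\infty}|n|^\alpha\,|X(n,n)-X(n\pm1,n\pm1)|<\infty,\\
&\sum_{n=n_0}^{\pm\infty}|n|^\alpha\,|a_q(n)X(n,n+1)-a_q(n-1)X(n-1,n)|<\infty .
\end{split}
\ee
Khanmamedov noticed an error in the proof of their necessity, \cite[Lemma~7.3]{emt}. This is reported in \cite{emt2}, where a characterization is proved for $\alpha=2,3,\dots$, even for steplike backgrounds. For $\alpha=1$ the necessary conditions found there only return a summable perturbation. We know of no later work which closes this gap.

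It turns out that \emph{Theorem~8.2 of \cite{emt} is false as stated}, in both directions, already for period two (Theorem~\ref{thmcounter}). We therefore prove a corrected version, for the same operators and the same data (Theorem~\ref{thmmain}). The only change is that \eqref{diag} is imposed on an explicit series $\Phi^\pm$ whose first term is the Gel'fand-Levitan-Marchenko kernel. For $\alpha>1$ finitely many terms suffice, and for $\alpha\ge2$ the conditions of \cite{emt} come back unchanged. For $\alpha=1$ the corrected condition is just \eqref{moment} expressed through the data, but we show that no linear condition on the tails of the kernels can take its place.

The paper is arranged as follows. Section~\ref{secQP} lists the classical facts about $H_q$ which we need. No result of \cite{emt} or \cite{emt2} is assumed. Section~\ref{secTO} obtains the transformation operators, and with them the Jost solutions, from one contraction. The Volterra equation and the residue argument behind it are taken from \cite{emt}. Section~\ref{secSM} reads off the properties of the scattering matrix from the resolvent. Section~\ref{secGLM} treats the Gel'fand-Levitan-Marchenko equation as an orthogonalization, an idea of \cite{voyu}, so that the difference equation for its solution needs no computation.

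Section~\ref{secINV} contains the main simplification. The hardest step in \cite{emt} and \cite{emt2} is to show that the operators reconstructed from the left and from the right agree. We keep the analytic continuation used in \cite{emt}. Its two Liouville arguments and the comparison of asymptotic expansions are replaced by one contour integral, whose two sides have opposite signs. This is a vanishing lemma of the kind familiar from Riemann--Hilbert problems (Zhou \cite{zhou}; for hyperelliptic surfaces see \cite[Appendix~B]{kt}). Section~\ref{secCE} gives the counterexamples.

\section{Quasi-periodic finite-gap operators}
\label{secQP}

Let $E_0<\dots<E_{2g+1}$ and $\Sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$. Let $\M$ be the Riemann surface of $Y=\prod_l(z-E_l)^{1/2}$, with sheet exchange $p\mapsto p^*$. The upper sheet, on which $Y\sim-z^{g+1}$, is identified with $\Omega=(\C\cup\{\infty\})\setminus\Sigma$. Its positively oriented boundary $\Gamma\subset\M$ consists of $g+1$ circles. We call the points $E_l\in\Gamma$ \emph{edges}. At an edge $Y$ is a local coordinate, and $dz/Y$ is holomorphic and nonzero near $\Gamma$. We write $G$ for the Green function of $\Omega$ and $\varpi_z$ for its harmonic measure. Put $|w|=\exp(-G(\cdot,\infty))$ on $\Omega\cup\Gamma$ and $|w(p^*)|=1/|w(p)|$.

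Let $H_q$ be a finite-gap operator with spectrum $\Sigma$ and Dirichlet divisor $\hat\mu_1,\dots,\hat\mu_g$. The projections satisfy $\mu_j\in[E_{2j-1},E_{2j}]$, and we set $D=\prod_j(z-\mu_j)$. The difference expressions of $H$, $H_q$ are $\tau$, $\tau_q$. The Wronskian is $W_n(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$, with $a_q$ in place of $a$ for solutions of the background equation. Let $\psi_{q,+}(p,n)$ be the Baker-Akhiezer function, normalized at $n=0$, and $\psi_{q,-}(p,n)=\psi_{q,+}(p^*,n)$. We use the following facts from \cite[Section~2.5 and Chapters~8, 9]{tjac}.

\begin{itemize}
\item[(B1)] The sequences $a_q$, $1/a_q$, $b_q$ are bounded. The functions $\psi_{q,\pm}$ are meromorphic on $\M$ and solve $\tau_q\psi=z\psi$. They are real for $z\in\R\setminus\Sigma$ and complex conjugate to each other on $\Gamma$, and $W(\psi_{q,-},\psi_{q,+})=Y/D$.
\item[(B2)] The finite poles of $\psi_{q,+}$ are simple and lie among the $\hat\mu_j$. At $\infty\in\Omega$ we have $\psi_{q,\pm}(z,n)=(c_nz^{-n})^{\pm1}(1+O(1/z))$ with $c_n\ne0$.
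\item[(B3)] Locally on $\M$ we have $|\psi_{q,+}(p,n)|\le C|w(p)|^n$ for all $n\in\Z$. Near $\hat\mu_j$ the left side must first be multiplied by a local coordinate. (In the theta function formula for $\psi_{q,+}$ the arguments move with $n$ along a real torus.)
\item[(B4)] The measure $d\om=D\,dz/(2\pi\I Y)$ on $\Gamma$ is positive and invariant under $p\mapsto p^*$. Each family $\{\psi_{q,\pm}(\cdot,n)\}_{n\in\Z}$ is an orthonormal basis of $L^2(\Gamma,d\om)$.
\end{itemize}

Two multipliers remove the poles. First, factor $D=D_+D_-$, where $D_+$ collects those $\mu_j$ with $\hat\mu_j\in\Omega\cup\Gamma$. A hat on a function with subscript $\pm$ denotes multiplication by $D_\pm$. Thus $\hat\psi_{q,\pm}$ are holomorphic in $\C\setminus\Sigma$.

Second, if $\mu_j$ is an edge, let $\xi_j$ map the complement of the band containing $\mu_j$ conformally onto the unit disc, with $\xi_j(\infty)=0$ and $\xi_j(\mu_j)=1$. Put $\chi=\prod(1-\xi_j)$, the product taken over these $j$. Then $\chi$ is holomorphic near $\Omega\cup\Gamma$ and real in the gaps, and $D/\chi^2$ is holomorphic and nonzero near $\Gamma$. As $p\in\Gamma$ tends to an edge $E$,
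\be\label{epsE}
\chi/\ol\chi\to\eps_E,\qquad\text{where $\eps_E=-1$ if $D(E)=0$, and $\eps_E=1$ otherwise.}
\ee
Near $\Gamma$ the functions $\chi\psi_{q,\pm}(n)$ are holomorphic and bounded by $C|w|^{\pm n}$. Moreover,
\be\label{Wq}
W(\hat\psi_{q,-},\hat\psi_{q,+})=Y,\qquad W(\chi\psi_{q,-},\chi\psi_{q,+})=Y\chi^2/D .
\ee
At an edge the two sequences $\chi\psi_{q,\pm}$ are real and agree up to sign. They do not vanish identically, since their Wronskian has only a simple zero there.

The reflection $n\to-n$ exchanges the signs $\pm$. We therefore prove one-sided statements only for the sign $+$, and often omit it. The letters $c$, $C$ denote positive constants.

\section{The transformation operator}
\label{secTO}

Fix $\alpha\ge1$. A \emph{majorant} is a bounded nonincreasing function $s:\Z\to(0,\infty)$ with $\sum_{t\ge1}t^{\alpha-1}s(t)<\infty$. A \emph{right kernel} for $\tau$ is a real upper triangular matrix $K=K_+$ with positive diagonal such that, for some majorant $s$ and some $N$,
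\be\label{kernel}
\tau K=K\tau_q,\qquad |K(n,m)-\delta(n,m)|\le s(n+m)\quad\text{for }m\ge n\ge N .
\ee
Left kernels $K_-$ are defined by reflection. Let $\K$ be the class of Jacobi operators which have both.

The equation in \eqref{kernel} expresses row $n-1$ through rows $n$ and $n+1$. Hence a kernel given for large $n$ extends to all $n$, and $N$ can be lowered at the cost of a constant factor in $s$. Put $\kappa(n,m)=K(n,m)/K(n,n)$. The entries $(n+1,n)$ and $(n,n)$ of the equation read
\be\label{ab}
\frac{a(n)}{a_q(n)}=\frac{K(n+1,n+1)}{K(n,n)},\qquad
b(n)-b_q(n)=a_q(n)\kappa(n,n+1)-a_q(n-1)\kappa(n-1,n).
\ee
In particular, $H-H_q$ is compact for $H\in\K$.

Let $P_{n,k}(z)$ be the solution of $(\tau_q-z)P_{\cdot,k}=\delta_k$ which vanishes for $n\ge k$. For $n<k$ it is a polynomial of degree $k-n-1$, so
\be\label{band}
P_{n,k}(H_q)(l,m)=0\qquad\text{for }|l-m|\ge k-n .
\ee

\begin{lemma}\label{lemP}
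The entries $P_{n,k}(H_q)(l,m)$ are bounded uniformly in $n,k,l,m$.
\end{lemma}

\begin{proof}
By (B4) the entry equals $\int_\Gamma P_{n,k}\,\psi_{q,+}(l)\psi_{q,-}(m)\,d\om$, and for $n<k$
\[
P_{n,k}=\frac DY\big(\psi_{q,-}(n)\psi_{q,+}(k)-\psi_{q,+}(n)\psi_{q,-}(k)\big).
\]
Move the contour slightly into $\Omega$. We obtain two integrals of differentials
\[
\big(D\psi_{q,+}(n_1)\psi_{q,-}(n_2)\big)\big(D\psi_{q,+}(n_3)\psi_{q,-}(n_4)\big)\frac{dz}{2\pi\I Y^2}.
\]
The brackets have no finite poles and are uniformly bounded at the edges. So the only finite poles are simple ones at the edges, with uniformly bounded residues. At the two points over $\infty$ the differential behaves like $z^{\mp d-2}dz$ with $d=n_1-n_2+n_3-n_4$, so it is regular at one of them. Apply the residue theorem on that side of the contour.
\end{proof}

\begin{lemma}\label{lemK}
If $H$ satisfies \eqref{moment}, then $H\in\K$.
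\end{lemma}

\begin{proof}
Put $\ti a=a^2/a_q-a_q$, $\ti b=b-b_q$, and $u(k)=|\ti a(k)|+|\ti b(k)|+2^{-|k|}$. Then $s(t)=\sum_{k\ge t/2}u(k)$ is a majorant. For upper triangular $X$ define
\[
(\V X)(n,\cdot)=-\sum_{k>n}P_{n,k}(H_q)\big(\ti a(k)X(k+1,\cdot)+\ti b(k)X(k,\cdot)\big).
\]
By \eqref{band} this matrix is strictly upper triangular, and by the definition of $P_{n,k}$
\be\label{Veq}
\big(\tau_q(\V X)-(\V X)\tau_q\big)(n,\cdot)=-\ti a(n)X(n+1,\cdot)-\ti b(n)X(n,\cdot).
\ee
For the identity matrix $X=1$, only $k\ge(n+m)/2$ contribute to the entry $(n,m)$. Hence $|\V1(n,m)|\le Cs(n+m)$ by Lemma~\ref{lemP}.

Next let $X$ be strictly upper triangular with $\|X\|=\sup_{m>n\ge N}|X(n,m)|/s(n+m)$ finite. The $k$th term of $\V X(n,m)$ involves fewer than $2(k-n)$ columns $l$, and all of them satisfy $k+l>n+m$. Therefore
\be\label{contr}
|\V X(n,m)|\le C\|X\|\,s(n+m)\sum_{k>n}(k-n)u(k),\qquad n\ge N.
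\ee
The last sum tends to zero as $n\to\infty$. So for large $N$ the map $\V$ is a contraction, and $\kappa=1+\V\kappa$ has a solution with $\|\kappa-1\|<\infty$. By \eqref{Veq}, for $n>N$,
\[
a_q(n-1)\kappa(n-1,\cdot)+b(n)\kappa(n,\cdot)+\frac{a(n)^2}{a_q(n)}\kappa(n+1,\cdot)=H_q\kappa(n,\cdot).
\]
Multiplying row $n$ by $\prod_{j\ge n}a_q(j)/a(j)=1+O(s(2n))$ gives a right kernel.
\end{proof}

Given a right or left kernel, we set
\be
\psi_\pm(p,n)=\sum_mK_\pm(n,m)\psi_{q,\pm}(p,m),\qquad p\in\Omega\cup\Gamma .
\ee

\begin{lemma}\label{lemJ}
The functions $\psi_\pm$ solve $\tau\psi=z\psi$ and have the following properties.

(i) $\hat\psi_\pm$ is holomorphic in $\C\setminus\Sigma$, real for real $z$, and square summable near $\pm\infty$. Moreover, $\psi_\pm(z,n)/\psi_{q,\pm}(z,n)\to K_\pm(n,n)$ as $z\to\infty$.

(ii) $\chi\psi_\pm$ is continuous up to $\Gamma$ and real at the edges. On $\Gamma$ we have $\psi_\pm(p^*)=\ol{\psi_\pm(p)}$ and $W(\ol{\psi_\pm},\psi_\pm)=\pm Y/D$.

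(iii) Neither $\hat\psi_\pm(z,\cdot)$, $z\in\C\setminus\Sigma$, nor $\chi\psi_\pm(E_l,\cdot)$ vanishes identically.
\end{lemma}

\begin{proof}
The sum $\sum_m|K(n,m)-\delta(n,m)|$ is finite and tends to zero as $n\to\infty$. By (B3) the series converges locally uniformly once the poles are removed, and $\psi_+(n)-\psi_{q,+}(n)=o(|w|^n)$. This gives (i) and (ii), the Wronskian being evaluated at $+\infty$. If $v\not\equiv0$ is a background solution which is bounded near $+\infty$, then $\sup_{m\ge n}|(Kv-v)(m)|\le\frac12\sup_{m\ge n}|v(m)|$ for large $n$. This gives (iii).
\end{proof}

For $H\in\K$ these are the usual Jost solutions, and they depend only on $H$. Indeed, for $z\notin\Sigma$ a solution which is square summable near $+\infty$ is unique up to a factor. The asymptotics above fix this factor, because $|w|^{-n}\hat\psi_{q,+}(n)\not\to0$ by \eqref{Wq} and (B3).

\section{The scattering matrix}
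\label{secSM}

Let $H\in\K$. The function
\[
\hat W=W(\hat\psi_-,\hat\psi_+)=\frac{D}{\chi^2}W(\chi\psi_-,\chi\psi_+)
\]
is holomorphic in $\C\setminus\Sigma$ and continuous up to $\Gamma$. The \emph{transmission coefficient} is $T=Y/\hat W$. By Lemma~\ref{lemJ}(i) and \eqref{ab},
\be\label{Tinf}
T(\infty)K_+(n,n)K_-(n,n)=1 .
\ee
On $\Gamma$, away from the edges, $\psi_\pm$ and $\ol{\psi_\pm}$ form a basis of solutions. Taking Wronskians gives $\psi_\mp=T^{-1}\ol{\psi_\pm}+r_\pm\psi_\pm$ with $|T|^{-2}=1+|r_\pm|^2$. Thus $\hat W\neq0$ there, and the \emph{reflection coefficients} $R_\pm=Tr_\pm$ satisfy
\be\label{scat}
T\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm .
\ee
They are continuous away from the edges, and $R_\pm(p^*)=\ol{R_\pm(p)}$. Since $\hat W$ is bounded, $1-|R_\pm|^2=|T|^2\ge c|Y|^2$. Inserting one of the relations \eqref{scat} into the other yields the second of the identities
\be\label{unit}
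|T|^2+|R_\pm|^2=1,\qquad T\ol{R_+}+\ol TR_-=0 .
\ee
Conversely, if \eqref{unit} holds and $T\ne0$, the same substitution shows for all $x_\pm\in\C$ that
\be\label{equiv}
Tx_-=\ol{x_+}+R_+x_+\quad\Longleftrightarrow\quad Tx_+=\ol{x_-}+R_-x_- .
\ee

\begin{lemma}\label{lemT}
The operator $H$ has finitely many eigenvalues $\rho_j$, none of them in $\Sigma$. They are the poles of $T$, and these poles are simple. With $\gam_{\pm,j}=\|\hat\psi_\pm(\rho_j,\cdot)\|^{-2}$ and $t_j=\res_{\rho_j}(T/Y)$ we have
\be\label{norming}
t_j\hat\psi_\mp(\rho_j,\cdot)=-\gam_{\pm,j}\hat\psi_\pm(\rho_j,\cdot),\qquad t_j^2=\gam_{+,j}\gam_{-,j}.
\ee
Moreover, $T$ satisfies the Poisson-Jensen formula
\be\label{PJ}
\log|T(z)|=\sum_jG(z,\rho_j)+\frac12\int_\Gamma\log(1-|R_+|^2)\,d\varpi_z,\qquad T(\infty)>0 .
\ee
\end{lemma}

Before the proof, note that $L=\log|Y|+(g+1)\log|w|$ is the Poisson integral of $\log|Y|$. Hence \eqref{PJ} and $c|Y|^2\le1-|R_+|^2\le1$ imply
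\be\label{Tbound}
c|Y|\le|T|\le C\qquad\text{in $\Omega$ near $\Gamma$.}
\ee

\begin{proof}
The essential spectrum of $H$ is $\Sigma$. The eigenvalues outside $\Sigma$ are the zeros of $\hat W$, and
\be\label{green}
(H-z)^{-1}(n,m)=\hat\psi_-(z,n)\hat\psi_+(z,m)/\hat W(z),\qquad n\le m .
\ee
At $\rho_j$ the resolvent has a simple pole with residue $-\gam_{\pm,j}\hat\psi_\pm(\rho_j,n)\hat\psi_\pm(\rho_j,m)$. So the zeros of $\hat W$ are simple and \eqref{norming} holds.

Fix an edge $E$, and choose $n_-<n_+$ with $\chi\psi_\pm(E,n_\pm)\ne0$. Then $\psi_\pm(z,n_\pm)\ne0$ for $z$ in the adjacent gap close to $E$. Hence the restrictions of $H$ to $(-\infty,n_-)$ and $(n_+,\infty)$ have no spectrum there. Since $H$ differs from their direct sum by finite rank, its eigenvalues do not accumulate at $E$. Thus $T$ has finitely many poles. Taking $(n,m)=(n_-,n_+)$ in \eqref{green} also gives $|\hat W(z)|\ge c|z-E|$ in the gap close to $E$.

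The function $v=\log|T|-\sum_jG(\cdot,\rho_j)-L$ is harmonic in $\Omega$, bounded below, and continuous up to $\Gamma$ except at the edges. By the Riesz-Herglotz representation it is the Poisson integral of its boundary values plus a nonnegative combination of Poisson kernels with poles at the edges. Such a kernel grows like $|z-E|^{-1/2}$ along the gap, whereas $v$ grows at most logarithmically there. So no kernel occurs, and \eqref{PJ} follows.

Finally, \eqref{Tbound} and \eqref{green} give $(H-z)^{-1}(n,n)=O(1/|Y|)$ near $\Gamma$. This excludes eigenvalues in $\Sigma$.
\end{proof}

The \emph{scattering data} of $H$ are the sets $S_\pm=\{R_\pm;\ \rho_j,\gam_{\pm,j}\}$.

It remains to look at the edges. Let $R_\pm$, $T$ be any functions on $\Gamma$ with $|R_\pm|\le1$ and $|T|\ge c|Y|$. Since $\chi\psi_\pm$ is continuous and real at an edge $E$, \eqref{epsE} gives
\be\label{edge}
Y\chi\,\frac{\ol{\psi_\pm}+R_\pm\psi_\pm}{T}=\frac{Y(R_\pm+\eps_E)}{T}\,\chi\psi_\pm+o(1),\qquad \Gamma\ni p\to E .
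\ee
For the data of $H$ the left side is $Y\chi\psi_\mp$, which tends to zero. Choosing $n$ with $\chi\psi_\pm(E,n)\ne0$, we obtain
\be\label{march}
\lim_{\Gamma\ni p\to E}\frac{Y(R_\pm+\eps_E)}{T}=0\qquad\text{at every edge }E .
\ee

\section{The Gel'fand-Levitan-Marchenko equations}
\label{secGLM}

From $S_\pm$ we form the real symmetric kernels
\begin{align*}
\ti F^\pm(n,m)&=\int_\Gamma R_\pm\,\psi_{q,\pm}(n)\psi_{q,\pm}(m)\,d\om,\\
F^\pm(n,m)&=\ti F^\pm(n,m)+\sum_j\gam_{\pm,j}\hat\psi_{q,\pm}(\rho_j,n)\hat\psi_{q,\pm}(\rho_j,m).
\end{align*}
Both commute with $\tau_q$. We have $|\ti F^\pm|\le1$, and by (B3) the difference $F^\pm-\ti F^\pm$ decays exponentially in $\pm(n+m)$.

\begin{lemma}\label{lemGLM}
For $H\in\K$ the kernels satisfy
\be\label{glm}
K_\pm(n,m)+\sum_lK_\pm(n,l)F^\pm(l,m)=\frac{\delta(n,m)}{K_\pm(n,n)},\qquad\pm m\ge\pm n .
\ee
\end{lemma}

\begin{proof}
By (B4),
\be\label{fourier}
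\int_\Gamma\big(\ol{\psi_+(n)}+R_+\psi_+(n)\big)\psi_{q,+}(m)\,d\om=K(n,m)+\sum_lK(n,l)\ti F(l,m).
\ee
By \eqref{scat} the integrand is $T\psi_-(n)\psi_{q,+}(m)$, and \eqref{Tbound} justifies the residue theorem in $\Omega$. For $m\ge n$ the residues add up to
\[
\delta(n,m)T(\infty)K_-(n,n)+\sum_jt_j\hat\psi_-(\rho_j,n)\hat\psi_{q,+}(\rho_j,m).
\]
Now use \eqref{Tinf} and \eqref{norming}.
\end{proof}

Suppose that $F$ is symmetric and $|F(n,m)|\le s(n+m)$ for large $n,m$. For large $n$ and $m\ge n$ we define
\be\label{Phi}
\Phi(n,m)=\Phi(m,n)=F(n,m)+\sum_{k=1}^\infty(-1)^k\sum_{l_1,\dots,l_k>n}F(n,l_1)F(l_1,l_2)\cdots F(l_k,m).
\ee
The series converges for large $n$, because its $k$th term is bounded by
\be\label{term}
s(n+m)\,s_1(n)^k,\qquad s_1(n)=\sum_{t>2n}s(t).
\ee
We write $\Phi^+$ for the series formed with $F^+$, and $\Phi^-$ for the reflected series formed with $F^-$. Let $V_n$ be the space of real square summable sequences supported in $[n,\infty)$.

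\begin{lemma}\label{lemKF}
(i) Let $K$ satisfy \eqref{kernel}, and let $N$ be large. Then \eqref{glm} has at most one bounded symmetric solution $F$ on the quadrant $n,m\ge N$, and this solution obeys $|F(n,m)|\le Cs(n+m)$.

(ii) Let $F$ be real and symmetric and commute with $\tau_q$. Suppose $|F(n,m)|\le s(n+m)$ for $n,m\ge N$, and $1+F>0$ on $V_N$. Then for each $n\ge N$ equation \eqref{glm} has a unique solution $K(n,\cdot)\in V_n$ with $K(n,n)>0$. These are the rows of a right kernel for any $\tau$ whose coefficients $a(n)$, $n\ge N$, and $b(n)$, $n>N$, are given by \eqref{ab}. For large $n$,
\be\label{KPhi}
K(n,n)^{-2}=1+\Phi(n,n),\qquad \kappa(n,m)=-\Phi(n,m),\quad m>n .
\ee
\end{lemma}

\begin{proof}
After division by $K(n,n)$, equation \eqref{glm} reads
\be\label{glm2}
F(n,m)+\sum_{l>n}\kappa(n,l)F(l,m)=
\begin{cases}K(n,n)^{-2}-1,&m=n,\\-\kappa(n,m),&m>n.\end{cases}
\ee

(i). Take $N$ so large that $\sum_{l>n}|\kappa(n,l)|\le\frac12$ for $n\ge N$. Let $M(t)$ be the supremum of $|F(n,m)|$ over $n,m\ge N$ with $n+m\ge t$. By symmetry it suffices to consider $m\ge n$, so \eqref{glm2} gives $M(t)\le Cs(t)+\frac12M(t)$. For the difference of two solutions it gives $M(t)\le\frac12M(t)$.

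(ii). The kernel $F$ is Hilbert-Schmidt on $V_N$. Hence $(f,h)_F=\langle f,(1+F)h\rangle$ is a scalar product equivalent to the usual one. Equation \eqref{glm} says precisely that $K_n=K(n,\cdot)$ is a unit vector in $V_n\ominus V_{n+1}$ for this product. This proves existence and uniqueness.

The operator $H_q$ maps $V_n$ to $V_{n-1}$ and is symmetric for $(\cdot,\cdot)_F$. So for $n>N$ the vector $H_qK_n$ lies in $V_{n-1}\ominus V_{n+2}$, and
\[
H_qK_n=a(n-1)K_{n-1}+b(n)K_n+a(n)K_{n+1},\qquad a(n)=(K_n,H_qK_{n+1})_F .
\]
This is $\tau K=K\tau_q$, which implies \eqref{ab} and $a(n)>0$. If $s_1(n)\le\frac12$, we may solve \eqref{glm2} for $\kappa(n,\cdot)$ by the Neumann series. This gives \eqref{KPhi}, and the estimate in \eqref{kernel} then follows from \eqref{term}.
\end{proof}

Part (i) bounds $\ti F$ on a quadrant. The next lemma removes this restriction.

\begin{lemma}\label{lemF}
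For $H\in\K$ there is a majorant $s$ with $|\ti F^\pm(n,m)|\le s(\pm(n+m))$ for all $n,m\in\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemKF}(i) and $|\ti F|\le1$, there are $N$ and a majorant $s$ with $|\ti F(N,l)|+|\ti F(N+1,l)|\le s(l)$ for all $l\in\Z$. Put $f=\psi_{q,+}(N)+t\psi_{q,+}(N+1)$ with real $t$. Away from the edges $f$ has no zeros on $\Gamma$, since $W(\ol{\psi_{q,+}},\psi_{q,+})\ne0$. For all but finitely many $t$ the function $\chi f$ does not vanish at the edges either. Fix such a $t$ and expand
\[
\frac{\psi_{q,+}(n)\psi_{q,+}(m)}{f}=\sum_ld_l\,\psi_{q,+}(l),\qquad
d_l=\int_\Gamma\frac{\psi_{q,+}(n)\psi_{q,+}(m)\psi_{q,-}(l)}{f}\,d\om .
\]
The last differential is holomorphic and $O(|w|^{n+m-l})$ in a fixed neighborhood of $\Gamma$ in $\M$. Moving the contour to either side gives $|d_l|\le C\eta^{|n+m-l|}$ with a fixed $\eta<1$. Hence
\[
|\ti F(n,m)|=\Big|\sum_ld_l\big(\ti F(N,l)+t\ti F(N+1,l)\big)\Big|\le C\sum_{k\in\Z}\eta^{|k|}s(n+m+k),
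\]
and the right side is again a majorant, evaluated at $n+m$.
\end{proof}

We have now shown that the data of every $H\in\K$ have the following properties.

\begin{hypo}\label{hyp}
The sets $S_\pm=\{R_\pm;\ \rho_j,\gam_{\pm,j}\}$ satisfy:

(i). $R_\pm$ are continuous on $\Gamma$ except possibly at the edges, $R_\pm(p^*)=\ol{R_\pm(p)}$, and $1-|R_\pm|^2\ge c|Y|^2$. There is a majorant $s$ with $|\ti F^\pm(n,m)|\le s(\pm(n+m))$.

(ii). The $\rho_j$ are finitely many distinct points of $\R\setminus\Sigma$, and $\gam_{\pm,j}>0$.

(iii). Formula \eqref{PJ} defines a single-valued meromorphic function $T$ on $\Omega$.

(iv). The limits \eqref{march} hold. Moreover, $T\ol{R_+}+\ol TR_-=0$ on $\Gamma$, and $t_j=\res_{\rho_j}(T/Y)$ satisfies $t_j^2=\gam_{+,j}\gam_{-,j}$.
\end{hypo}

\begin{remark}
For $\alpha=1$, this hypothesis together with \eqref{diag} for $X=\ti F^\pm$ is Hypothesis H.7.6 of \cite{emt}, written on $\M$ instead of the quasi-momentum plane. Indeed, near an edge $|Y|$ is comparable to the distance $|w-w_l|$ used there. Also, a bound by a majorant is the same as a bound by $\sum_{j\ge n+m}q(j)$ with $q\ge0$ and $\sum|j|q(j)<\infty$. Boundary values of $T$ are only required almost everywhere.
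\end{remark}

\section{Inverse scattering theory}
\label{secINV}

\begin{theorem}\label{thmK}
Sets $S_\pm$ are the scattering data of some $H\in\K$ if and only if they satisfy H.\ref{hyp}. Either set determines $H$.
\end{theorem}

\begin{proof}
Only sufficiency and uniqueness remain. Assume H.\ref{hyp}. Then \eqref{Tbound} holds, \eqref{unit} holds almost everywhere, and the $t_j$ are real and nonzero.

\emph{Step 1: The two candidates.} For $0\ne f\in V_N$ and $\phi=\sum_mf(m)\psi_{q,+}(m)$ we have
\[
\langle f,(1+F^+)f\rangle\ge\int_\Gamma\big(|\phi|^2+R_+\phi^2\big)d\om\ge\int_\Gamma(1-|R_+|)|\phi|^2d\om>0 .
\]
So Lemma~\ref{lemKF}(ii) applies for every $N$. It yields a difference expression $\tau_+$ on $\Z$ with a right kernel $K_+$ and solutions $\psi_+$. By Lemma~\ref{lemGLM}, any $H\in\K$ with data $S_+$ has $\tau=\tau_+$, which proves uniqueness. In the same way $S_-$ yields $\tau_-$, $K_-$, and $\psi_-$.

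\emph{Step 2: Analytic continuation.} Fix $n$, write $\psi_\pm=\psi_\pm(\cdot,n)$, and define $h_\mp$ on $\Gamma$ by
\[
Th_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm .
\]
Our goal is $h_\mp=\psi_\mp$. Expand $Th_-=\sum_mu_m\psi_{q,-}(m)$ in $L^2(\Gamma,d\om)$. By \eqref{fourier} and \eqref{glm},
\[
u_m=\frac{\delta(n,m)}{K_+(n,n)}-\sum_j\gam_{+,j}\hat\psi_+(\rho_j)\hat\psi_{q,+}(\rho_j,m),\qquad m\ge n .
\]
Summing over $m\ge n$ with Green's formula gives
\[
Th_-=\frac{\psi_{q,-}(n)}{K_+(n,n)}+\sum_{m<n}u_m\psi_{q,-}(m)
+\sum_j\gam_{+,j}\hat\psi_+(\rho_j)\frac{W_{n-1}(\hat\psi_{q,+}(\rho_j),\psi_{q,-})}{z-\rho_j}.
\]
By (B3) the right side is meromorphic in $\Omega$. After multiplication by $\chi D_-$, the partial sums of the series are holomorphic on $\Omega\cup\Gamma$ up to a pole of bounded order at $\infty$, and they converge in $L^2(\Gamma,|dz/Y|)$. Apart from that pole, their limit therefore lies in the Hardy space $H^2(\Omega)$. Since $\chi Th_-$ has bounded boundary values, it is bounded near $\Gamma$.

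The function $T$ has simple poles at the $\rho_j$ and no zeros, so $\hat h_-$ is holomorphic in $\C\setminus\Sigma$. We read off its values at $\rho_j$, using \eqref{Wq}, and its behavior at $\infty$. Together with the reflected statements, this gives
\be\label{hvalues}
t_j\hat h_\mp(\rho_j)=-\gam_{\pm,j}\hat\psi_\pm(\rho_j),\qquad
\lim_{z\to\infty}\frac{h_\mp}{\psi_{q,\mp}(n)}=\frac1{T(\infty)K_\pm(n,n)} .
\ee

\emph{Step 3: One contour integral.} Put $x_-=h_--\psi_-$ and $x_+=\psi_+-h_+$. By \eqref{equiv} the definition of $h_+$ is equivalent to $T\psi_-=\ol{h_+}+R_+h_+$. Subtracting this from the definition of $h_-$, we find
\be\label{jump}
Tx_-=\ol{x_+}+R_+x_+\qquad\text{on }\Gamma .
\ee
Put $\theta=T(\infty)K_+(n,n)K_-(n,n)>0$. From \eqref{hvalues} and $t_j^2=\gam_{+,j}\gam_{-,j}$ we see that $\hat x_+(\rho_j)$ is real and
\[
t_j\hat x_-(\rho_j)=-\gam_{+,j}\hat x_+(\rho_j),\qquad (Tx_-x_+)(\infty)=-\frac{(1-\theta)^2}{\theta}.
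\]

We integrate $Tx_-x_+\,d\om$ over $\Gamma$, indented into $\Omega$ along the half circles $|Y|=r$ around the edges. The functions $\chi Tx_-$ and $Y\chi x_+$ are bounded near $\Gamma$ by Step~2 and \eqref{Tbound}. By \eqref{edge} and \eqref{march}, the boundary values of $Y\chi x_+$ tend to zero at the edges. Being bounded and holomorphic, this function then tends to zero there from within $\Omega$ as well. Hence $Tx_-x_+\,d\om=o(1)\,dY/Y$ near an edge, and the half circles contribute nothing as $r\to0$. The residue theorem and \eqref{jump} give
\[
\lim_{r\to0}\int_{\Gamma\cap\{|Y|>r\}}\big(|x_+|^2+R_+x_+^2\big)\,d\om
=-\frac{(1-\theta)^2}{\theta}-\sum_j\gam_{+,j}\hat x_+(\rho_j)^2\le0 .
\]
The real part of the integrand is at least $(1-|R_+|)|x_+|^2$. Therefore $x_+=0$, and $x_-=0$ by \eqref{jump}.

\emph{Step 4: Conclusion.} We have shown that \eqref{scat} holds for every $n$. So on $\Gamma$ the sequence $\psi_-$ solves $\tau_+\psi=z\psi$ as well as $\tau_-\psi=z\psi$. The functions $\psi_-(\cdot,n)$ are linearly independent, because $K_-$ is triangular with positive diagonal. Hence $\tau_+=\tau_-$, and this expression defines an operator $H\in\K$ with Jost solutions $\psi_\pm$. By \eqref{scat} its transmission and reflection coefficients are $T$ and $R_\pm$. Its eigenvalues are the poles $\rho_j$ of $T$, and comparing \eqref{hvalues} with \eqref{norming} shows that its norming constants are $\gam_{\pm,j}$.
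\end{proof}

The main result is now immediate.

\begin{theorem}\label{thmmain}
Let $\alpha\ge1$. Sets $S_\pm$ are the scattering data of a Jacobi operator $H$ satisfying \eqref{moment} if and only if they satisfy H.\ref{hyp} and \eqref{diag} holds for $X=\Phi^\pm$ and large $\pm n_0$. Either set determines $H$.

The terms of \eqref{Phi} with $k(\alpha-1)\ge1$ may be omitted. In particular, for $\alpha\ge2$ one may take $X=\ti F^\pm$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemK} and Theorem~\ref{thmK} it suffices to show that, for $H\in\K$, condition \eqref{moment} is equivalent to \eqref{diag} for $\Phi^\pm$. This is clear from \eqref{ab} and \eqref{KPhi}, which give for large $n$
\begin{align*}
\frac{a(n)^2}{a_q(n)^2}-1&=\frac{\Phi(n,n)-\Phi(n+1,n+1)}{1+\Phi(n+1,n+1)},\\
b_q(n)-b(n)&=a_q(n)\Phi(n,n+1)-a_q(n-1)\Phi(n-1,n).
\end{align*}
Next, $s_1(n)=O(n^{1-\alpha})$. By \eqref{term}, the terms with $k(\alpha-1)\ge1$ add up to $O(s(2n)/n)$, which is summable against $n^\alpha$. So is the exponentially small difference $F-\ti F$.
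\end{proof}

\section{Counterexamples for moments below two}
\label{secCE}

Let $a_q(n)=1$ and $b_q(n)=(-1)^n$. This periodic operator is finite-gap with $g=1$ and $\Sigma=[-\sqrt5,-1]\cup[1,\sqrt5]$.

\begin{theorem}\label{thmcounter}
Let $1\le\alpha<2$. For this background the following hold.

(i) There is an operator $H$ satisfying \eqref{moment} for which $\ti F^+$ violates \eqref{diag}.

(ii) There are sets $S_\pm$ satisfying H.\ref{hyp}, and \eqref{diag} for $X=\ti F^\pm$, which are not the scattering data of any operator satisfying \eqref{moment}.

(iii) There are sets $S_\pm$ satisfying H.\ref{hyp} which are not the scattering data of any operator satisfying \eqref{moment}, although for large $\pm n,\pm m$ their kernels $F^\pm(n,m)$ are one half of those of the operator in (i).
\end{theorem}

For $\alpha=1$, parts (i) and (ii) disprove the two implications of \cite[Theorem~8.2]{emt}. Part (iii) shows that no linear condition on the tails of $F^\pm$ can replace the one in Theorem~\ref{thmmain}.

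\begin{proof}
Let $\beta=1+\alpha/2$, so that $\beta>\alpha$. Put $v(k)=k^{-1-\beta}$ for even $k>0$ and $v(k)=0$ otherwise. The operator $H$ with $a=1$ and $b=b_q+v$ satisfies \eqref{moment}. The function $s(t)=\sum_{k>t/2}v(k)\sim ct^{-\beta}$ is a majorant, comparable to the one in the proof of Lemma~\ref{lemK}.

We first compute the matrix $B=\V1$ of that proof. For $m>n$ let
\[
\nu(n,m)=\begin{cases}1,&m-n\text{ odd},\\2,&n\text{ even and }m-n\equiv2\pmod4,\\0,&\text{otherwise}.\end{cases}
\]
For even $k\ge n$, the sequence $P_{n,k}(H_q)\delta_k$ equals $\nu(n,m)$ for $n<m<2k-n$ and vanishes elsewhere. This is clear for $n=k$ and $n=k-1$. It follows for smaller $n$ by induction from $P_{n-1,k}=(z-(-1)^n)P_{n,k}-P_{n+1,k}$, since
\[
(H_q+1)\delta_m=\delta_{m-1}+2\delta_m+\delta_{m+1},\qquad (H_q-1)\delta_m=\delta_{m-1}+\delta_{m+1}
\]
for even $m$, while $(H_q-1)\delta_m=\delta_{m-1}-2\delta_m+\delta_{m+1}$ for odd $m$. Consequently
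\be\label{born}
B(n,m)=-s(n+m)\,\nu(n,m),\qquad m>n .
\ee

The sequence $\nu(n,\cdot)^2$ has period four. Its mean is $3/2$ for even $n$ and $1/2$ for odd $n$. Hence
\[
Q(n)=\sum_{m>n}s(n+m)^2\nu(n,m)^2\sim c\,\big(2+(-1)^n\big)\,n^{-1-\alpha}.
\]
Because of this oscillation, a kernel whose diagonal is asymptotic to a nonzero multiple of $Q(n)$ violates the first condition in \eqref{diag}.

Now let $X$ be a symmetric kernel with $|X(n,m)|\le Cs(n+m)$ for large $n,m$. Suppose that, for some $\lambda\in\R$,
\be\label{shape}
X(n,m)=s(n+m)\big(\lambda\nu(n,m)+o(1)\big)\qquad\text{as }n\to\infty,\text{ uniformly in }m>n .
\ee
Let $\Phi_X$ be the series \eqref{Phi} formed with $X$. By \eqref{term}, its terms with $k\ge2$ contribute $O(n^{2-3\beta})=o(Q(n))$ to the diagonal. Thus
\be\label{second}
\Phi_X(n,n)=X(n,n)-\big(\lambda^2+o(1)\big)Q(n).
\ee

(i). Let $F=F^+$ be the kernel of $H$. It is bounded by $Cs(n+m)$ for large $n,m$ by Lemma~\ref{lemKF}(i). For $m>n$, \eqref{contr} gives $\kappa=B+o(1)s(n+m)$, and \eqref{glm2} gives $F=-\kappa+o(1)s(n+m)$. So $F$ satisfies \eqref{shape} with $\lambda=1$. Since $a=a_q$, we have $K(n,n)=1$ and therefore $\Phi_F(n,n)=0$. Now \eqref{second} shows $F(n,n)\sim Q(n)$, and hence $\ti F^+(n,n)\sim Q(n)$.

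For the other two parts we need the following observation. Let $X$ be as above, real, and commuting with $\tau_q$. For large $N$ its norm on $V_N$ is less than one, so Lemma~\ref{lemKF}(ii) provides coefficients on a right half line. Continue them by $a_q$, $b_q$. The resulting operator lies in $\K$, its left kernel being the identity near $-\infty$. Its data satisfy H.\ref{hyp}, and Lemma~\ref{lemKF}(i) shows that $F^+=X$ near $+\infty$ and $F^-=0$ near $-\infty$. If $\Phi_X$ violates \eqref{diag}, then by Theorem~\ref{thmmain} these data belong to no operator satisfying \eqref{moment}.

(ii). Take $X=-B-B^{\mathsf T}$. By \eqref{Veq} the commutator $\tau_qB-B\tau_q$ is diagonal, so $X$ commutes with $\tau_q$. By \eqref{born} we have $X(n,n)=0$ and $X(n,n+1)-X(n-1,n)=-v(n)$. Hence $X$ satisfies \eqref{diag}, and so do $\ti F^\pm$. But \eqref{second} gives $\Phi_X(n,n)\sim-Q(n)$.

(iii). Take $X=F/2$ with $F$ from (i), and note that the left kernel $F^-$ of $H$ also vanishes near $-\infty$. Here $\lambda=1/2$, and \eqref{second} gives $\Phi_X(n,n)\sim Q(n)/4$.
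\end{proof}

\begin{thebibliography}{XX}
\bibitem{bdme} A. Boutet de Monvel and I. Egorova, {\em Transformation operator for Jacobi matrices with asymptotically periodic coefficients}, J. Difference Equ. Appl. {\bf 10}, 711--727 (2004).
\bibitem{emt} I. Egorova, J. Michor, and G. Teschl, {\em Scattering theory for Jacobi operators with quasi-periodic background}, Commun. Math. Phys. {\bf 264}, 811--842 (2006); arXiv:math/0506119.
\bibitem{emt2} I. Egorova, J. Michor, and G. Teschl, {\em Scattering theory with finite-gap backgrounds: transformation operators and characteristic properties of scattering data}, Math. Phys. Anal. Geom. {\bf 16}, 111--136 (2013); arXiv:1201.5768.
\bibitem{gu} G. S. Guseinov, {\em The inverse problem of scattering theory for a second-order difference equation on the whole axis}, Soviet Math. Dokl. {\bf 17}, 1684--1688 (1976).
\bibitem{kt} S. Kamvissis and G. Teschl, {\em Stability of the periodic Toda lattice under short range perturbations}, arXiv:0705.0346.
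\bibitem{kh} Ag. Kh. Khanmamedov, {\em The inverse scattering problem for a perturbed difference Hill equation}, Math. Notes {\bf 85}, 441--452 (2009).
\bibitem{mar} V. A. Marchenko, {\em Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.
\bibitem{tjac} G. Teschl, {\em Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surv. and Mon. {\bf 72}, Amer. Math. Soc., Providence, 2000.
\bibitem{voyu} A. Volberg and P. Yuditskii, {\em On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Commun. Math. Phys. {\bf 226}, 567--605 (2002).
\bibitem{zhou} X. Zhou, {\em The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. {\bf 20}, 966--986 (1989).
\end{thebibliography}

\end{document}
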